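\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\csd}{\mathbf{depth}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bara}{B\'ar\'any}
\newcommand{\cara}{Carath\'eodory}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title{Colourful Simplicial Depth via Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deza, Huang, Stephen and Terlaky \cite{DHST06} showed that the least
colourful simplicial depth of a core point in dimension $d$ lies between
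$2d$ and $d^2+1$, and Sarrabezolles \cite{Sar15} showed that it equals
$d^2+1$. We give a short, self-contained proof of both results. The upper
bound is read off from the signs of the coordinates in an explicit
configuration, and the sharp lower bound comes from a parity property and
Hall's marriage theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

One way to measure how central a point $p$ is in a sample from $\R^d$ is to
count the simplices on the sample that contain it. This is Liu's
\emph{simplicial depth} \cite{Liu90}. When the sample comes in $d+1$ colours
and we count only the simplices that use every colour, we get the
\emph{colourful simplicial depth} of Deza, Huang, Stephen and Terlaky
\cite{DHST06}. They asked how small it can be when $p$ lies in the convex
hull of each colour. Their main theorem places the answer between $2d$ and
$d^2+1$, and Sarrabezolles \cite{Sar15} later proved their conjecture that
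the upper value is the right one.

Our aim is to make both bounds easy. For the upper bound we put $d$ of the
colours on the coordinate axes, so that whether a simplex contains the origin
is a matter of signs. For the lower bound we use Hall's theorem to cut the
set of simplices containing $p$ into blocks. A block in which only $k$
prescribed colours may vary has at least $k(d-1)+2$ members, and adding up
the blocks gives $d^2+1$. The only results that the proof takes for granted
are the classical theorems of Hall and \cara. We close with a consequence for
a combinatorial version of the problem, and with two questions.

\section{Definitions and Background}\label{se:defs}

\subsection{Colourful Simplicial Depth}\label{se:csd}
Let $d\ge1$. A \emph{configuration} $\cS$ consists of sets
$S_1,\dots,S_{d+1}\subset\R^d$, the \emph{colours}, each with $d+1$ points.
Points of different colours are regarded as distinct even if they coincide.
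A \emph{colourful simplex} is a tuple
$x=(x_1,\dots,x_{d+1})\in S_1\times\dots\times S_{d+1}$, and it
\emph{contains} $p$ if $p\in\conv\{x_1,\dots,x_{d+1}\}$. We write
$\csd_{\cS}(p)$ for the number of colourful simplices containing $p$. The
\emph{core} of $\cS$ is $\bigcap_i\conv(S_i)$, and
\[
\mu(d)=\min\{\csd_{\cS}(p) : \cS \text{ a configuration in } \R^d,\
p \text{ in the core of } \cS\}.
\]

We always translate $p$ to the origin $\zero$. Call $\cS$ \emph{generic} if
$\zero$ is interior to its core and any $d+1$ points chosen from $\cS$ and
$\zero$ are affinely independent. In particular, any $d$ points of a generic
configuration are linearly independent.

The definition of $\mu(d)$ in \cite{DHST06} asks for an interior core point
in general position, and it allows more colours and larger colours. Neither
difference affects the value. Lemma~\ref{le:perturb} below shows that our
minimum is attained by a generic configuration. From a larger configuration
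we may keep $d+1$ colours and, by \cara's theorem, $d+1$ points of each with
$p$ in their convex hull; this does not increase the depth.

\subsection{Background}\label{se:background}
\bara's Colourful \cara\ Theorem \cite{Bar82} gives $\mu(d)\ge1$, and a
stronger form in the same paper gives $\mu(d)\ge d+1$. The main result of
\cite{DHST06}, Theorem~4.1 there, is
\begin{equation}\label{eq:dhst}
2d\le\mu(d)\le d^2+1.
\end{equation}
Its lower bound rests on the fact that a ball does not retract onto its
boundary. Its upper bound comes from a configuration near two tropics and a
pole of the sphere, whose cells are analysed over several pages.

Quadratic lower bounds were found by \bara\ and Matou\v{s}ek \cite{BM07} and
by Stephen and Thomas \cite{ST08}, and were improved in \cite{DSX11} and
\cite{DMS14}. Following a suggestion of \bara\ (see \cite{DSX11}), the later
work keeps only two properties of the simplices containing $\zero$: they use
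every point, and they obey a parity rule. From these two properties
Sarrabezolles \cite{Sar15} derived
\begin{equation}\label{eq:sar}
\mu(d)\ge d^2+1.
\end{equation}
Hers is the only earlier proof of \eqref{eq:sar} that we know. It uses two
kinds of decomposition by symmetric differences, an induction on the number
of covered colours, an acyclicity argument in an auxiliary graph, and a
chain of estimates for several types of piece. We start from the same two
properties, which we reprove as Lemmas~\ref{le:cover} and~\ref{le:parity}.
The rest of her argument is replaced by Lemma~\ref{le:block} and a count of
a few lines.

The way we use Hall's theorem is borrowed from the study of satisfiability.
It is how Aharoni and Linial \cite{AL86} prove Tarsi's lemma, that a
minimally unsatisfiable formula has more clauses than variables, and it
underlies Kullmann's matching autarkies \cite{Kul03}. The count in
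Lemma~\ref{le:block} has the same form as Simpson's bound for minimal covers
of a product by subproducts \cite{Sim85}, which is proved by a matching
argument in \cite[Theorem~3.11]{FHK}. It also has the form of the bound for
circuits of product tensors that follows from the splitting theorem of Lovitz
and Petrov \cite{LP23}. These results suggested the lemma, though we use none
of them. We have not seen them connected with colourful depth before.

\section{The Simplices Around a Core Point}\label{se:main}

\subsection{Preliminaries}\label{se:prelim}
A routine perturbation serves both bounds. It lets us assume general position
for the lower bound and ignore it for the upper bound.

\begin{lemma}\label{le:perturb}
If $\zero$ is in the core of $\cS$, then there is a generic configuration
$\cS'$ with $\csd_{\cS'}(\zero)\le\csd_{\cS}(\zero)$.
\end{lemma}

\begin{proof}
A simplex that misses $\zero$ still misses it after a sufficiently small
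movement of the points. So it is enough to make $\cS$ generic by arbitrarily
small movements. First make each $S_i$ affinely independent. Then
$\conv(S_i)$ has interior points close to $\zero$, and a small translation of
$S_i$ puts $\zero$ in the interior. This condition is open and general
position is dense, so one more small movement finishes the proof.
\end{proof}

The next lemma, and its proof by a nearest point, are due to \bara\
\cite{Bar82}.

\begin{lemma}\label{le:cover}
Every point of a generic configuration is a vertex of a colourful simplex
containing $\zero$.
\end{lemma}

\begin{proof}
By symmetry, let the point be $v\in S_{d+1}$. Among the cones
$\cone(x_1,\dots,x_d)$ with $x_i\in S_i$, choose one nearest to $-v$. Let $z$
be its nearest point and put $u=-v-z$. If $u=\zero$, then
$(x_1,\dots,x_d,v)$ contains $\zero$ and we are done.

Otherwise $z$ is on the boundary of the cone, so it is a non-negative
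combination of the generators that omits some $x_j$. As $\zero$ is interior
to $\conv(S_j)$, some $y\in S_j$ has $\langle y,u\rangle>0$. For small $t>0$
the point $z+ty$ is nearer to $-v$ than $z$ is, and it lies in the cone
obtained by replacing $x_j$ with $y$. This contradicts our choice.
\end{proof}

Finally, recall Hall's theorem \cite{Hal35} in the following form, obtained
from the usual one by taking $q$ copies of each element of $C$.
\emph{Consider a finite bipartite graph with sides $A$ and $C$, and an
integer $q\ge0$. Suppose that $|F|\le q|K|$ whenever $F\subseteq A$ and $K$
is the set of neighbours of $F$. Then each element of $A$ can be assigned to
one of its neighbours so that no element of $C$ receives more than $q$.}

\subsection{Parity}\label{se:parity}
A \emph{box} is a product $X_1\times\dots\times X_{d+1}$ with
$X_i\subseteq S_i$ and $|X_i|=2$. As in \cite{DMS14}, a set of colourful
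simplices is an \emph{octahedral system} if it has an even number of members
in every box. The following is the Octahedron Lemma of \cite{DHST06,BM07}.
We prove it by the standard device of counting crossings of a ray.

\begin{lemma}\label{le:parity}
In a generic configuration, the colourful simplices containing $\zero$ form
an octahedral system.
\end{lemma}

\begin{proof}
Take a ray from $\zero$ that is not in the linear span of any $d-1$ points
of the configuration. It can meet a facet of a colourful simplex only
transversally and in the relative interior. Hence it meets one facet of a
simplex that contains $\zero$, and either zero or two facets of any other
simplex. Add these numbers over the simplices of a box. The sum is even,
because each facet that occurs belongs to exactly two simplices of the box.
So an even number of these simplices contain $\zero$.
\end{proof}

\subsection{A Configuration of Small Colourful Depth}\label{se:cons}
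Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, let
$\one=e_1+\dots+e_d$, and define $\cS^{\ast}$ by
\begin{align*}
S_i&=\{e_i,\,-e_i,\,-2e_i,\,\dots,\,-de_i\} \qquad (1\le i\le d),\\
S_{d+1}&=\{-\one,\ (d+1)e_1-\one,\ \dots,\ (d+1)e_d-\one\}.
\end{align*}

\begin{proposition}\label{pr:upper}
The origin is in the core of $\cS^{\ast}$, and
$\csd_{\cS^{\ast}}(\zero)=d^2+1$.
\end{proposition}

\begin{proof}
For $i\le d$ the colour $S_i$ contains $\pm e_i$, and the points of $S_{d+1}$
sum to $\zero$. So $\zero$ is in the core.

A colourful simplex has the form $(t_1e_1,\dots,t_de_d,y)$, where no $t_i$
and no coordinate of $y$ is zero. It contains $\zero$ exactly when, for every
$i$, the sign of $t_i$ is opposite to that of the $i$th coordinate of $y$.
Thus a negative coordinate of $y$ leaves one choice for $t_i$, and a positive
coordinate leaves $d$ choices. The point $-\one$ has no positive coordinate,
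and each of the other $d$ points of $S_{d+1}$ has exactly one. The depth is
therefore $1+d\cdot d$.
\end{proof}

\begin{remark}
The pattern of one point lying in a single simplex and $d$ points lying in
$d$ simplices each also occurs in a variant of the spherical construction,
sketched in \cite[Remark~3.8]{DHST06}. Collinear colours of this shape were
used by Adiprasito et al.\ \cite[Section~1.1]{ABPPPS} to attain the
\emph{maximum} depth.
\end{remark}

\subsection{Determining $\mu(d)$}\label{se:lower}
We now come to the main step, which involves no geometry. We identify the
colours with their indices $1,\dots,d+1$.

\begin{lemma}\label{le:block}
For every non-empty octahedral system $\Omega$ there are an octahedral system
$B\subseteq\Omega$ and a non-empty set $J$ of colours such that the members
of $B$ agree with one another in every colour outside $J$, and
\[
|B|\ge(d-1)|J|+2.
\]
\end{lemma}

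\begin{proof}
Fix $a\in\Omega$. For a set $J$ of colours, put
\[
\Omega_J=\{x\in\Omega : x_i=a_i \text{ for all } i\notin J\},
\qquad
\varphi(J)=|\Omega_J|-(d-1)|J|.
\]
Choose $J$ to maximize $\varphi$, taking $J=\emptyset$ if that is a
maximizer. We show that $B=\Omega_J$ works.

Join each $x\in\Omega\setminus B$ to the colours $i\notin J$ for which
$x_i\ne a_i$. If $F\subseteq\Omega\setminus B$ has neighbour set $K$, then
$F\subseteq\Omega_{J\cup K}\setminus\Omega_J$. Since
$\varphi(J\cup K)\le\varphi(J)$, this gives
\[
|F|\le|\Omega_{J\cup K}|-|\Omega_J|\le(d-1)|K|.
\]
By Hall's theorem we can assign each $x\in\Omega\setminus B$ to a colour
$i\notin J$ with $x_i\neq a_i$, so that no colour receives more than $d-1$
simplices. The set $S_i\setminus\{a_i\}$ has $d$ points, so one of them, say
$b_i$, is used by no simplex assigned to $i$. Consequently,
\begin{equation}\label{eq:excluded}
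\text{every } x\in\Omega\setminus B \text{ has }
x_i\notin\{a_i,b_i\} \text{ for some } i\notin J.
\end{equation}

Now let $X$ be a box that meets $B$, so that $a_i\in X_i$ for all
$i\notin J$. Form a box $X'$ by replacing $X_i$ with $\{a_i,b_i\}$ for each
$i\notin J$. Then
\[
B\cap X=B\cap X'=\Omega\cap X',
\]
first by the definition of $B$ and then by \eqref{eq:excluded}. The last set
has even size. Hence $B$ is an octahedral system.

The one-element set $\Omega_\emptyset=\{a\}$ is not an octahedral system, so
$J\ne\emptyset$. By the choice of $J$ we then have
$\varphi(J)>\varphi(\emptyset)=1$, which is the required inequality.
\end{proof}

\begin{corollary}\label{co:lower}
If $\zero$ is in the core of $\cS$, then $\csd_{\cS}(\zero)\ge d^2+1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{le:perturb} we may assume that $\cS$ is generic. Let $\Omega$
be the set of colourful simplices containing $\zero$. By
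Lemmas~\ref{le:cover} and~\ref{le:parity}, it is an octahedral system that
uses every point. Removing one octahedral system from another that contains
it leaves an octahedral system. So repeated use of Lemma~\ref{le:block}
partitions $\Omega$ into blocks $B_1,\dots,B_t$, with non-empty sets of
colours $J_1,\dots,J_t$.

If every colour belongs to some $J_k$, then
\[
|\Omega|\ge(d-1)\sum_{k=1}^t|J_k|+2t\ge(d-1)(d+1)+2=d^2+1.
\]
If some colour belongs to no $J_k$, then each block uses just one of its
$d+1$ points, so $t\ge d+1$. Every block has at least $(d-1)+2$ members, and
therefore $|\Omega|\ge(d+1)^2>d^2+1$.
\end{proof}

The second case is the counterpart of \cite[Proposition~3]{Sar15}.

\begin{remark}
A reader who wants only \eqref{eq:dhst} can skip Hall's theorem and finish as
in \cite[Proposition~2.3]{DMS14}. If every point of $S_{d+1}$ is in two
members of $\Omega$, then $|\Omega|>2d$. Otherwise some $v\in S_{d+1}$ is in
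a single member $a$. Fix $b_i\in S_i\setminus\{a_i\}$ for $i\le d$. For each
$w\in S_{d+1}\setminus\{v\}$, the box
$\prod_{i\le d}\{a_i,b_i\}\times\{v,w\}$ holds a second member, which must
use $w$. Together with $a$ this gives $d+1$ members, which use only $a_1$ and
$b_1$ from $S_1$. The other points of $S_1$ need $d-1$ more.
\end{remark}

\subsection{The Planar Case}\label{se:2d}
For $d=2$ the colours of $\cS^{\ast}$ are
\begin{gather*}
S_1=\{(1,0),(-1,0),(-2,0)\},\qquad S_2=\{(0,1),(0,-1),(0,-2)\},\\
S_3=\{(-1,-1),(2,-1),(-1,2)\}.
\end{gather*}
Five triangles contain $\zero$. One is $a=\bigl((1,0),(0,1),(-1,-1)\bigr)$,
two differ from $a$ in the colours $1$ and $3$, and two differ from it in
the colours $2$ and $3$. With this choice of $a$, the function $\varphi$ of
Lemma~\ref{le:block} is at most $1$ on proper sets of colours and equals
$5-3=2$ on the full set. The five triangles thus form a single block, for
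which the lemma is tight.

\section{Conclusions}\label{se:conc}

Proposition~\ref{pr:upper}, Lemma~\ref{le:perturb} and
Corollary~\ref{co:lower} together give the theorem of Deza, Huang, Stephen
and Terlaky, in the sharp form due to Sarrabezolles.

\begin{theorem}\label{th:main}
Let $d\ge1$. Every core point of a configuration in $\R^d$ lies in at least
$d^2+1$ colourful simplices, and equality holds for the origin in some
generic configuration. Thus $\mu(d)=d^2+1$, and in particular
$2d\le\mu(d)\le d^2+1$.
\end{theorem}

\begin{remark}
The argument of Section~\ref{se:lower} does not need the number of colours to
equal their size. With $n\ge2$ colours of $m\ge2$ points each,
Lemma~\ref{le:block} holds with $m-2$ in place of $d-1$, by the same proof.
The two cases of Corollary~\ref{co:lower} then show that an octahedral system
using every point has at least
\[
\min\{\,n(m-2)+2,\ m^2\,\}
\]
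members. Deza, Meunier and Sarrabezolles \cite[Proposition~2.6]{DMS14}
construct such systems of both sizes, so this is the exact minimum.
\end{remark}

\section{Open Questions}

Equality in Corollary~\ref{co:lower} forces $t=1$, however the blocks are
chosen. So in a generic configuration of depth $d^2+1$, no proper non-empty
subset of $\Omega$ is an octahedral system. On the other hand, some
octahedral systems do not come from any configuration \cite{DMS14}. We do not
know how the extremal ones behave.

\begin{question}
Which octahedral systems with $d^2+1$ members that use every point arise from
generic configurations?
\end{question}

At the other extreme, the largest depth of the origin in a generic
configuration is $d^{d+1}+1$. This was conjectured in \cite{DHST06} and
proved by homological methods in \cite{ABPPPS}. Lemmas~\ref{le:cover}
and~\ref{le:parity} cannot be enough here, since the set of all colourful
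simplices is an octahedral system that uses every point.

\begin{question}
Is there a further combinatorial property of $\Omega$ from which the bound
$d^{d+1}+1$ follows by a comparably short count?
\end{question}

\end{document}
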